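# Geometric Genus of Complete Intersections with Finitely Many Singular Directions

Claude

*Autonomous unpublished manuscript*

Durfee [4] conjectured that the Milnor number $\mu$ and the geometric genus $p_g$ of an isolated complete intersection surface singularity satisfy $\mu\ge 6p_g$. Kerner and Némethi [8] found that the constant must depend on the codimension, and proposed a correction in every dimension. Let $X\subset(\mathbb C^N,0)$ be an isolated complete intersection singularity of dimension $n$ and codimension $r=N-n$. Put
$$
C_{n,r}=\binom{N-1}{n}\Big/\sum_{k\in\mathbb N^r,\ |k|=n}\ \prod_{i=1}^r\frac1{(k_i+1)!}.
$$
Their conjecture says that $\mu\ge C_{n,r}\,p_g$ if $n\ge3$, and that $\mu>4p_g$ if $n=2$ and $X$ is singular.

For hypersurfaces $C_{n,1}=(n+1)!$, and the conjecture is now known. See Liu, Yau and Zhang [11], and the account of related work in [11, 1.2]. For complete intersection surfaces there is a partial answer by Enokizono [5]. If $r\ge2$ and $n\ge3$, the cases which we know in the literature are the homogeneous singularities [8], and the Newton nondegenerate singularities with sufficiently dilated diagrams [9]. In both cases the proof starts from explicit formulas for $\mu$ and $p_g$.

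In this paper we treat a class for which there are no such formulas. We say that $X$ has *finitely many singular directions* if it has equations $f_1,\dots,f_r$ whose initial forms define a subscheme $V\subset\mathbb P^{N-1}$ of dimension $n-1$ with at most isolated singularities. No further condition is imposed on the singularities of $V$ or on the higher terms of the $f_i$. So the class contains the complete intersection analogues of the superisolated and the Lê–Yomdin singularities. Let $d=(d_1,\dots,d_r)$ be the orders of the $f_i$. We denote by $\mu(d)$ and $p_g(d)$ the invariants of the cone over a smooth complete intersection of multidegree $d$ in $\mathbb P^{N-1}$.

**0.1. Theorem.** *Assume $n\ge2$, and $X$ has finitely many singular directions. Then*
$$
\mu(X)-\mu(d)\ \ge\ C_{n,r}\,\bigl(p_g(X)-p_g(d)\bigr)\ \ge\ 0 .
$$
*For each $n$ and $r$, the constant $C_{n,r}$ cannot be replaced by a larger one. See (3.3–4).*

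For $r=1$ this is Yau's inequality, which holds without any condition on $V$ (see [11]). Combining (0.1) with the homogeneous case, we get

**0.2. Corollary.** *The conjecture of Kerner and Némethi holds for every isolated complete intersection singularity with finitely many singular directions, in every dimension $n\ge2$, every codimension and every multidegree.*

We do not prove the conjecture in general. The tangent cones which have nonisolated singular directions, or which are not complete intersections, remain outside our argument. See the Remark after (3.4).

The proof of (0.1) uses the following local estimate, in which the tangent cone is arbitrary.

**0.3. Proposition.** *Let $X\subset(\mathbb C^N,0)$ be an isolated complete intersection singularity of dimension $n\ge2$. Let $u$ be a member of a local coordinate system such that $X'=X\cap\{u=0\}$ is an isolated complete intersection singularity of dimension $n-1$. Then*
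$$
C_{n,r}\,p_g(X)\le\mu(X)+\mu(X').
$$

If (0.3) is applied to $X$ itself, the term $\mu(X')$ is an error. We apply it instead at the singular points of the blow-up of $X$, taking for $u$ an equation of the exceptional divisor. The extra terms are then the Milnor numbers of $V$, and exactly these occur in the formula for $\mu(X)-\mu(d)$.

We prove (0.3) by reduction modulo $p$. The ideal which measures $p_g$ has a Frobenius power containing, up to a fixed factor, the derivatives of $(f_1\cdots f_r)^{p-1}$. Their leading terms generate the image of the Rees algebra of the Jacobian module in a truncated polynomial ring. The colength of this image is bounded by the integral of a convex function over a cube. The integral of the same function over a simplex is bounded in terms of the Buchsbaum–Rim multiplicity, and $C_{n,r}$ comes from comparing the two integrals.

For hypersurfaces, the use of differential operators and the Cartier operator in Durfee's problem appears in [11]. A related argument of Du, which compares a polar intersection with a count of Frobenius coefficients, is described in loc. cit. In the Newton nondegenerate case, the convexity of mixed covolumes plays a similar role in [9].

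In §1 we attach a convex function to a submodule of finite colength of a free module, and estimate its integral over the cube. The reduction modulo $p$ and the proof of (0.3) are given in §2. In §3 we compute the change of $\mu$ and $p_g$ under the blow-up, and prove (0.1) and (0.2).

Throughout, a smooth germ is allowed as an isolated complete intersection singularity, with $\mu=p_g=0$. We write $\ell$ for length, $|a|=\sum a_i$, and $1_i$ for the $i$-th unit vector.

## 1. Ideals of Leading Coefficients

**1.1.** Let $(\mathcal O,\mathfrak m)$ be the local ring of an $n$-dimensional integral variety at a rational point, and put $N=n+r$. Let $M\subset\mathcal O^r$ be a submodule containing $\mathfrak m^c\mathcal O^r$ for some $c>0$. We identify $\mathcal O^r$ with the linear forms in $\mathcal O[\tau]=\mathcal O[\tau_1,\dots,\tau_r]$. Let $M^k\subset\mathcal O[\tau]_k$ be the submodule generated by the products of $k$ elements of $M$. The Buchsbaum–Rim multiplicity $e(M)$ is defined by
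$$
\ell(\mathcal O[\tau]_k/M^k)=e(M)\,\frac{k^{N-1}}{(N-1)!}+O(k^{N-2}).
\tag{1.1.1}
$$
See [2].

We order $\mathbb N^r$ first by $|a|$, and then lexicographically. For $a\in\mathbb N^r$, let $\mathfrak a_a=\mathfrak a_a(M)$ be the ideal of those $g\in\mathcal O$ for which $M^{|a|}$ contains an element of the form
$$
g\tau^a+\sum_{b<a,\ |b|=|a|}g_b\tau^b .
$$
By definition
$$
\mathfrak a_a\mathfrak a_b\subset\mathfrak a_{a+b},\qquad
\mathfrak m^{c|a|}\subset\mathfrak a_a,\qquad
\sum_{|a|=k}\ell(\mathcal O/\mathfrak a_a)=\ell(\mathcal O[\tau]_k/M^k).
\tag{1.1.2}
$$
Since $\partial/\partial\tau_i$ sends $M^k$ to $M^{k-1}$, we have also
$$
\mathfrak a_a\subset\mathfrak a_{a-1_i}\quad\text{if $a_i$ is invertible in }\mathcal O.
\tag{1.1.3}
$$

In the rest of this section the base field is $\mathbb C$. We denote by $e(\mathfrak a)$ the Hilbert–Samuel multiplicity of an $\mathfrak m$-primary ideal, and put $e(\mathcal O)=0$. We use two known results. The first is the Minkowski inequality of Teissier and Rees–Sharp [14]:
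$$
e(\mathfrak a\mathfrak b)^{1/n}\le e(\mathfrak a)^{1/n}+e(\mathfrak b)^{1/n}.
\tag{1.1.4}
$$
The second is the equality of volume and multiplicity [3]. If the $\mathfrak b_m$ are $\mathfrak m$-primary ideals with $\mathfrak b_m\mathfrak b_{m'}\subset\mathfrak b_{m+m'}$, then
$$
\lim_{m\to\infty}\frac{\ell(\mathcal O/\mathfrak b_m)}{m^n}=\lim_{m\to\infty}\frac{e(\mathfrak b_m)}{n!\,m^n}.
\tag{1.1.5}
$$
(It applies because the completion of $\mathcal O$ is reduced.)

**1.2. Lemma.** *There is a continuous convex function $\varphi\ge0$ on $\mathbb R_{\ge0}^r$, homogeneous of degree $n$, such that*
$$
\varphi(a)=\lim_{m\to\infty}\frac{e(\mathfrak a_{ma})}{n!\,m^n}=\lim_{m\to\infty}\frac{\ell(\mathcal O/\mathfrak a_{ma})}{m^n}\qquad(a\in\mathbb N^r).
\tag{1.2.1}
$$
*Furthermore,*
$$
\int_{x\ge0,\ |x|\le1}\varphi(x)\,dx\le\frac{e(M)}{N!}.
\tag{1.2.2}
$$

*Proof.* By (1.1.2) and (1.1.4), the function $a\mapsto e(\mathfrak a_a)^{1/n}$ is subadditive and bounded by $c'|a|$ for a constant $c'$. By (1.1.3) it is nondecreasing in each coordinate. So
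$$
h(a)=\lim_{m\to\infty}e(\mathfrak a_{ma})^{1/n}/m
$$
exists, has the same three properties, and extends by homogeneity to $\mathbb Q_{\ge0}^r$. If $a\vee b$ denotes the coordinatewise maximum, then
$$
h(a)\le h(a\vee b)\le h(b)+c'\,|a\vee b-b|.
$$
Hence $h$ is Lipschitz, and extends to a nonnegative convex function on $\mathbb R^r_{\ge0}$. Put $\varphi=h^n/n!$.

If $\mathfrak a_{ma}=\mathcal O$ for one $m>0$, the same holds for all $m$ by (1.1.2–3), and (1.2.1) is trivial. Otherwise (1.2.1) follows from (1.1.5).

Let $x\in\mathbb R_{>0}^r$, and take $a\in\mathbb N^r$ and an integer $s>0$ with $a/s\le x$ coordinatewise. Then $\lfloor k/s\rfloor a\le\lfloor kx\rfloor$, so that $\mathfrak a_{\lfloor kx\rfloor}\subset\mathfrak a_{\lfloor k/s\rfloor a}$. Using (1.2.1) and letting $a/s$ tend to $x$, we get
$$
\liminf_{k\to\infty}k^{-n}\ell(\mathcal O/\mathfrak a_{\lfloor kx\rfloor})\ge\varphi(x).
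$$
On the other hand,
$$
\int_{x\ge0,\ |x|\le1}k^{-n}\ell(\mathcal O/\mathfrak a_{\lfloor kx\rfloor})\,dx\le k^{-N}\sum_{|a|\le k}\ell(\mathcal O/\mathfrak a_a),
$$
and the right-hand side tends to $e(M)/N!$ by (1.1.1–2). So (1.2.2) follows from Fatou's lemma. ∎

**1.3. Lemma.** *For $0<s<r$, let $\Delta_s=\{x\in\mathbb R^r_{\ge0}:|x|=s\}$ and $Q_s=\Delta_s\cap[0,1]^r$. If $\psi$ is a continuous convex function on $\Delta_s$, then its mean over $Q_s$ is at most its mean over $\Delta_s$.*

*Proof.* We may assume $r\ge2$. We average over two coordinates at a time, as in Kac's random walk. For $i<j$, let $E_{ij}\psi(x)$ be the mean of $\psi$ over the segment
$$
L=\Delta_s\cap\bigl(x+\mathbb R(1_i-1_j)\bigr).
$$
Explicitly,
$$
E_{ij}\psi(x)=\int_0^1\psi\bigl(\dots,\theta(x_i+x_j),\dots,(1-\theta)(x_i+x_j),\dots\bigr)\,d\theta,
$$
where the other coordinates are unchanged. So $E_{ij}\psi$ is again continuous and convex.

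The set $L\cap Q_s$ is empty, or is a segment with the same midpoint as $L$. The mean of a convex function over a segment does not decrease when the segment is enlarged about its midpoint. By Fubini's theorem this gives
$$
\int_{Q_s}\psi\le\int_{Q_s}E_{ij}\psi .
$$
Let $E$ be the arithmetic mean of the operators $E_{ij}$. By induction,
$$
\int_{Q_s}\psi\le\int_{Q_s}E^m\psi\quad\text{for all }m.
\tag{1.3.1}
$$

The $E_{ij}$ are orthogonal projections of $L^2(\Delta_s)$. So $E$ is self-adjoint with spectrum in $[0,1]$, and $E^m$ converges strongly to the orthogonal projection onto $\operatorname{Ker}(E-1)$. A function in this kernel is fixed by every $E_{ij}$. Its distributional derivatives in the directions $1_i-1_j$ therefore vanish on the interior of $\Delta_s$, and it is constant. Thus $E^m\psi$ converges in $L^2$ to the mean of $\psi$ over $\Delta_s$, and the assertion follows from (1.3.1). ∎

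**1.4. Proposition.** *With the notation of (1.2),*
$$
\int_{[0,1]^r}\varphi(x)\,dx\le\frac{e(M)}{C_{n,r}}.
$$

*Proof.* Let $\bar\varphi$ be the mean of $\varphi$ over $\Delta_1$. Its mean over $\Delta_s$ is $s^n\bar\varphi$. So the left-hand side of (1.2.2) equals $\bar\varphi/(N\cdot(r-1)!)$, and
$$
\bar\varphi\le e(M)\,\frac{(r-1)!}{(N-1)!}.
$$
By (1.3) and the multinomial formula,
$$
\int_{[0,1]^r}\varphi\,dx\le\bar\varphi\int_{[0,1]^r}|x|^n\,dx
=\bar\varphi\;n!\sum_{|k|=n}\prod_{i=1}^r\frac1{(k_i+1)!}.
$$
The two inequalities give the assertion, by the definition of $C_{n,r}$. ∎

## 2. Frobenius Powers

**2.1.** Let $X$ and $u$ be as in (0.3). Take coordinates $x_1,\dots,x_N$ with $u=x_1$, and equations $f_1,\dots,f_r$ of $X$. Isolated complete intersection singularities are finitely determined, so replacing the $f_i$ by Taylor polynomials of high order changes neither $X$ nor $X'$ up to isomorphism. We may therefore assume that the $f_i$ are polynomials. We may also assume that $X$ is singular.

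Let $R$ be the local ring of $\mathbb A^N$ at $0$, and put
$$
\mathcal O=R/(f_1,\dots,f_r),\qquad F=f_1\cdots f_r .
$$
Since $n\ge2$, the ring $\mathcal O$ is a normal domain. Its canonical module is generated by
$$
\omega=\operatorname{Res}\,(dx_1\wedge\dots\wedge dx_N/F).
$$
Let $\pi:Y\to\operatorname{Spec}\mathcal O$ be a projective resolution which is an isomorphism outside the closed point. Define
$$
I=\{g\in R:\ g\omega\text{ is regular on }Y\}.
$$
This ideal contains the $f_i$. By [15],
$$
p_g(X)=\ell(\omega_X/\pi_*\omega_Y)=\ell(R/I).
\tag{2.1.1}
$$

Put $\partial_j=\partial/\partial x_j$, and let $M\subset\mathcal O^r$ be generated by
$$
\xi_j=\sum_{i=1}^r(\partial_jf_i)\,\tau_i\qquad(2\le j\le N).
$$
Let $J\subset\mathcal O$ be the ideal of maximal minors of $(\partial_jf_i)_{j\ge2}$. The Lê–Greuel formula [7], [10] says that $\ell(\mathcal O/J)=\mu(X)+\mu(X')$. In particular $M$ has finite colength. It has $n+r-1$ generators and $\mathcal O$ is Cohen–Macaulay, so $e(M)=\ell(\mathcal O/J)$ by [2]. Thus
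$$
e(M)=\mu(X)+\mu(X').
\tag{2.1.2}
$$
We fix $c$ such that $(x_1,\dots,x_N)^c\subset I$ and $\mathfrak m^c\mathcal O^r\subset M$.

**2.2.** Let $B\subset\mathbb N^r$ be a finite set. For $b\in B$, choose generators of $\mathfrak a_b(M)$, and for each generator an element of $M^{|b|}$ as in the definition of $\mathfrak a_b$. We spread out these data, together with an affine neighborhood of $0$ in $X$, its resolution and the ideal $I$, over a finitely generated subring $A\subset\mathbb C$.

Let $\kappa$ be the residue field of a closed point of $\operatorname{Spec}A$, and $p$ its characteristic. Reductions are denoted by the subscript $\kappa$. After inverting a nonzero element of $A$, the following hold for every $\kappa$.

(a) The scheme $X_\kappa$ is a complete intersection of dimension $n$, smooth outside $0$, and $Y_\kappa\to X_\kappa$ is a resolution.

(b) The ideal $I_\kappa$ consists of the $g$ such that $g\omega$ is regular on $Y_\kappa$, and $\ell(R_\kappa/I_\kappa)=p_g(X)$.

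(c) The two inclusions defining $c$ hold over $\kappa$, and $\mathfrak a_b(M)_\kappa\subset\mathfrak a_b(M_\kappa)$ for $b\in B$.

(d) If $\mathfrak b$ is $\mathfrak m$ or one of the $\mathfrak a_b(M)$ with $b\in B$, then $\ell(\mathcal O_\kappa/\mathfrak b_\kappa^l)=\ell(\mathcal O/\mathfrak b^l)$ for all $l$.

Indeed, (b) follows from generic base change for $\pi_*\omega_Y$ and generic freeness of the quotient. For (d), apply generic freeness to the associated graded ring of $\mathfrak b$, which is a finitely generated $A$-algebra. The field $\kappa$ is finite, and $p$ can be taken arbitrarily large.

In (2.3) and (2.4) we work over $\kappa$, and omit the subscript. We denote by $I^{[p]}$ the ideal generated by the $p$-th powers of the elements of $I$.

**2.3. Lemma.** *We have $gF^{p-1}\in I^{[p]}$ for every $g\in I$.*

*Proof.* Let $\mathcal C$ denote the Cartier operator on forms of top degree on a smooth variety. It is additive, and $\mathcal C(h^p\eta)=h\,\mathcal C(\eta)$. In any étale coordinates $z$, and for $0\le\beta_i<p$, it sends $z^\beta dz$ to $dz$ if all $\beta_i=p-1$, and to zero otherwise. See [1, 1.3].

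Define $T:R\to R$ by $\mathcal C(h\,dx)=T(h)\,dx$. Near a smooth point of $X$, we can take coordinates whose first $r$ members are $f_1,\dots,f_r$. Checking on monomials in these coordinates, we get
$$
T(F^{p-1}h)\,\omega=\mathcal C(h\omega)\qquad(h\in R).
$$
If $h\in I$, then $h\omega$ is regular on $Y$, and so is $\mathcal C(h\omega)$. Hence $T(F^{p-1}I)\subset I$ by (b) of (2.2).

Every $h\in R$ has the expansion
$$
h=\sum_{0\le\beta_j<p}T\Bigl(h\prod_jx_j^{p-1-\beta_j}\Bigr)^p\,x^\beta .
$$
Applying this to $h=gF^{p-1}$ gives the assertion. ∎

**2.4. Lemma.** *Let $\Box=\{0,\dots,p-1\}^r$. Then*
$$
p^N\ell(R/I)\le\sum_{a\in\Box}\ell(\mathcal O/\mathfrak a_a(M))+c^Np^{N-1}.
$$

*Proof.* Let $K\subset R$ be the ideal generated by the $f_i^p$ and all the derivatives $\partial^\alpha F^{p-1}$, where $\partial^\alpha=\partial_2^{\alpha_2}\cdots\partial_N^{\alpha_N}$. The ideal $I^{[p]}$ is stable under the $\partial_j$. It contains the $f_i^p$, and it contains $u^cF^{p-1}$ by (2.3). Since $\partial_ju=0$ for $j\ge2$, we get $u^cK\subset I^{[p]}$.

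By the flatness of the Frobenius of $R$,
$$
\begin{aligned}
p^N\ell(R/I)=\ell(R/I^{[p]})&=\ell\bigl(R/(I^{[p]}:u^c)\bigr)+\ell\bigl(R/(I^{[p]}+u^cR)\bigr)\\
&\le\ell(R/K)+c\,(cp)^{N-1}.
\end{aligned}
\tag{2.4.1}
$$
Here we used that $x_j^{cp}\in I^{[p]}$ for all $j$.

It remains to estimate $\ell(R/K)$. Put $\bar R=R/(f_1^p,\dots,f_r^p)$, and let $\bar K$ be the image of $K$ in $\bar R$. For $a\in\Box$, define
$$
\theta_a=\prod_{i=1}^r(p-1)(p-2)\cdots(p-a_i)\,f_i^{\,p-1-a_i}\in\bar R,
$$
and put $\theta_a=0$ for $a\in\mathbb Z^r\setminus\Box$. Then $\theta_0=F^{p-1}$, and $\theta_{(p-1,\dots,p-1)}$ is a unit. For $a\in\Box$ we have
$$
\partial_j\theta_a=\sum_i(\partial_jf_i)\,\theta_{a+1_i},\qquad f_i\theta_a=-a_i\,\theta_{a-1_i}.
\tag{2.4.2}
$$

Let $P_{\le a}$, $P_{<a}$ and $P_k$ be the ideals of $\bar R$ generated by the $\theta_b$ with $b\le a$, with $b<a$ and with $|b|\le k$ respectively, for the order of (1.1). By (2.4.2) we have $f_iP_k\subset P_{k-1}$. So $P_{\le a}/P_{<a}$ is an $\mathcal O$-module generated by $\theta_a$.

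Let $a\in\Box$, $k=|a|$ and $g\in\mathfrak a_a(M)$. There are $c_\alpha\in R$ such that
$$
\sum_{|\alpha|=k}c_\alpha\xi^\alpha=\sum_{|b|=k}g_b\tau^b\quad\text{in }R[\tau],
$$
where $g_a$ lifts $g$, and $g_b\in(f_1,\dots,f_r)$ for $b>a$. By (2.4.2) and the Leibniz rule,
$$
\sum_{|\alpha|=k}c_\alpha\,\partial^\alpha\theta_0\equiv\sum_{|b|=k}g_b\theta_b\pmod{P_{k-1}}.
$$
The terms with $b>a$ belong to $P_{k-1}$, and $P_{k-1}\subset P_{<a}$. So $\bar K\cap P_{\le a}$ contains an element congruent to $g_a\theta_a$ modulo $P_{<a}$.

Consequently $(P_{\le a}+\bar K)/(P_{<a}+\bar K)$ is a quotient of $\mathcal O/\mathfrak a_a(M)$. Summing over $a\in\Box$ gives
$$
\ell(R/K)\le\sum_{a\in\Box}\ell(\mathcal O/\mathfrak a_a(M)),
$$
and the assertion follows from (2.4.1). ∎

**2.5.** *Proof of (0.3).* Let $\varphi$ be the function attached by (1.2) to the module $M$ over $\mathbb C$. Fix $\varepsilon>0$ and an integer $s\ge2$, and put $G=\{1,\dots,s-1\}^r$. By (1.2.1) there is $m$ such that the ideals $\mathfrak b_b=\mathfrak a_{mb}(M)$ satisfy
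$$
\frac{e(\mathfrak b_b)}{n!\,(ms)^n}\le\varphi(b/s)+\varepsilon\qquad(b\in G).
\tag{2.5.1}
$$
Apply (2.2) with $B=mG$. Put $l=\lceil p/(ms)\rceil$, and take $p$ so large that $lm(s-1)<p$.

For $b\in G$, consider the $a\in\Box$ satisfying
$$
(b_i-1)p/s\le a_i<b_ip/s\quad\text{for all }i.
$$
There are at most $(p/s+1)^r$ of them. For such $a$ we have $a_i\le lmb_i<p$. So (1.1.2–3) over $\kappa$ and (c) of (2.2) give
$$
\mathfrak a_a(M_\kappa)\supset\mathfrak a_{lmb}(M_\kappa)\supset(\mathfrak b_b)_\kappa^{\,l}.
$$
By (d) of (2.2) and (2.5.1),
$$
\ell(\mathcal O_\kappa/\mathfrak a_a(M_\kappa))\le(\varphi(b/s)+\varepsilon)\,p^n+O(p^{n-1}),
$$
where the implied constant does not depend on $\kappa$.

The other $a\in\Box$ have a coordinate which is at least $(s-1)p/s$, and their number is at most $r(p/s+1)p^{r-1}$. For these we use
$$
\ell(\mathcal O_\kappa/\mathfrak a_a(M_\kappa))\le\ell(\mathcal O/\mathfrak m^{crp})\le c''p^n,
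$$
where $c''$ does not depend on $s$, $\varepsilon$ or $\kappa$.

We insert these bounds in (2.4), divide by $p^N$, and let $p$ tend to infinity. By (b) of (2.2) we get
$$
p_g(X)\le s^{-r}\sum_{b\in G}\varphi(b/s)+\varepsilon+\frac{rc''}{s}.
$$
Letting $\varepsilon\to0$ and $s\to\infty$, we obtain $p_g(X)\le\int_{[0,1]^r}\varphi\,dx$. So (0.3) follows from (1.4) and (2.1.2). ∎

## 3. The First Blow-up

**3.1.** Let $X$, $f_i$, $d$ and $V$ be as in (0.1), and let $f_i^0$ be the initial form of $f_i$. As in (2.1) we may assume that the $f_i$ are polynomials. Since $\dim V=n-1$, the $f_i^0$ form a regular sequence. Hence
$$
\operatorname{gr}_{\mathfrak m}\mathcal O=\mathbb C[x_1,\dots,x_N]/(f_1^0,\dots,f_r^0).
\tag{3.1.1}
$$

Let $\rho$ be the blow-up of $\mathbb C^N$ at $0$, with exceptional divisor $E=\mathbb P^{N-1}$. If $u$ is a local equation of $E$, the functions $\rho^*f_i/u^{d_i}$ define a subscheme $\tilde X$ with $\tilde X\cap E=V$. So $\tilde X$ is a local complete intersection of dimension $n$ with no component in $E$, and it is the blow-up of $X$ at $0$.

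The scheme $\tilde X$ is smooth at the smooth points of its Cartier divisor $V$. For a small representative of $X$, it is also smooth outside $V$. Let $\Sigma$ be the finite set of singular points of $V$. For $y\in\Sigma$, both $(\tilde X,y)$ and $(V,y)$ are isolated complete intersection singularities.

**3.2. Proposition.** *With the above notation,*
$$
p_g(X)=p_g(d)+\sum_{y\in\Sigma}p_g(\tilde X,y),
\tag{3.2.1}
$$
$$
\mu(X)=\mu(d)+\sum_{y\in\Sigma}\bigl(\mu(\tilde X,y)+\mu(V,y)\bigr).
\tag{3.2.2}
$$

For hypersurfaces these formulas are known. See [13] and [11, Lemma 3.1].

*Proof.* Let $\nu:Y\to\tilde X$ be a resolution. By the Grauert–Riemenschneider theorem [6], the higher direct images of $\omega_Y$ under $\nu$ and under $\rho\nu$ vanish. So $R^1\rho_*(\nu_*\omega_Y)=0$, and (2.1.1) gives
$$
p_g(X)=\ell(\omega_X/\rho_*\omega_{\tilde X})+\sum_{y\in\Sigma}p_g(\tilde X,y).
$$
By adjunction, $\omega_{\tilde X}=(\rho^*\omega_X)(-kV)$ with $k=|d|-N+1$.

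If $k\le0$, then $\rho_*\omega_{\tilde X}=\omega_X$ by the normality of $X$. If $k>0$, then $\rho_*\mathcal O_{\tilde X}(-kV)=\mathfrak m^k$, because the ring (3.1.1) has positive depth. In both cases $\ell(\omega_X/\rho_*\omega_{\tilde X})$ is the dimension of the part of (3.1.1) of degree $<k$. This number depends only on $d$ and $N$. Taking for $X$ a cone over a smooth variety, we see that it is $p_g(d)$. This proves (3.2.1).

For (3.2.2), we first recall that $\mu(X)=\mu(d)$ if $V$ is smooth. Consider the equations $t^{-d_i}f_i(tx)$, which define $X$ for $t\ne0$ and the cone over $V$ for $t=0$. Take a general linear form $u$. Near $x=0$, $t=0$, the determinantal scheme in the Lê–Greuel formula is supported on the $t$-axis. It has the expected dimension, so it is Cohen–Macaulay and flat over that axis. Thus $\mu(X)+\mu(X')$ is the same as for the cone. The assertion follows by induction on the dimension, starting in dimension zero with $\mu=d_1\cdots d_r-1$.

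In general, choose general forms $g_i$ of degree $d_i$, and fix a Milnor ball for $X$. Let $X_t$ be defined in this ball by the equations $f_i+tg_i$. Let $\tilde X_t$ be its blow-up at $0$, with exceptional divisor $V_t$. By Bertini's theorem, $V_t$ and $X_t\setminus\{0\}$ are smooth for small $t\neq0$. So $\tilde X_t$ and $V_t$ are smoothings of $\tilde X$ and $V$, and $\mu(X_t,0)=\mu(d)$.

Smoothing an isolated complete intersection singularity of dimension $m$ changes the topological Euler characteristic by $(-1)^m\mu$. See [12]. Since a smoothing of $X_t$ is a Milnor fiber of $X$, we get
$$
\begin{aligned}
\chi(X_t)&=1+(-1)^n\bigl(\mu(X)-\mu(d)\bigr),\\
\chi(\tilde X_t)&=\chi(V)+(-1)^n\textstyle\sum_{y}\mu(\tilde X,y),\\
\chi(V_t)&=\chi(V)+(-1)^{n-1}\textstyle\sum_{y}\mu(V,y).
\end{aligned}
$$
In the second line we used $\chi(\tilde X)=\chi(V)$. Substituting these in $\chi(\tilde X_t)=\chi(X_t)-1+\chi(V_t)$ gives (3.2.2). ∎

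**3.3.** *Proof of the inequalities in (0.1), and of (0.2).* Let $y\in\Sigma$. The germ $(\tilde X,y)$ has codimension $r$ in the blow-up of $\mathbb C^N$. A local equation of $E$ is a coordinate function, and it c outts $(V,y)$. So (0.3) gives
$$
C_{n,r}\,p_g(\tilde X,y)\le\mu(\tilde X,y)+\mu(V,y).
$$
Summing over $y$ and using (3.2), we get the inequalities in (0.1).

If $n\ge3$, the theorem of Kerner and Némethi [8] says that $\mu(d)\ge C_{n,r}\,p_g(d)$ for every multidegree $d$. Adding this to (0.1) gives $\mu(X)\ge C_{n,r}\,p_g(X)$.

If $n=2$, put $D=d_1\cdots d_r$. The formulas for $\mu(d)$ and $p_g(d)$ in loc. cit. give
$$
\mu(d)-4p_g(d)=D-1+\frac D3\sum_i(d_i-1)(d_i-2),
$$
which is positive when $X$ is singular. Since $C_{2,r}=12(r+1)/(3r+1)>4$, we get $\mu(X)>4p_g(X)$ from (0.1). If moreover $r=1$, then $\mu(d)-6p_g(d)=d_1-1$, and we get $\mu(X)\ge6p_g(X)$ in the same way. ∎

**3.4.** *Example.* We show that the constant in (0.1) is optimal. Put $x'=(x_2,\dots,x_N)$. Let $g_i$ and $h_i$ be general forms in $x'$ of degrees $m$ and $2m$, where $m\ge2$, and let $c_i$ be general constants. Define $X$ by
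$$
f_i=x_1^mg_i(x')+h_i(x')+c_ix_1^{3m}\qquad(1\le i\le r),
$$
so that $d=(2m,\dots,2m)$. By Bertini's theorem, $V$ has dimension $n-1$ and is smooth outside $y=(1:0:\dots:0)$.

In the chart $x_1=u$, $x'=uz$, the equations of $\tilde X$ are
$$
g_i(z)+c_iu^m+h_i(z)=0 .
$$
Thus $(\tilde X,y)$ and $(V,y)$ have smooth projectivized tangent cones of multidegree $(m,\dots,m)$. In particular $X$ has an isolated singularity. By (3.2) and the formulas of [8], we have for $m\to\infty$
$$
\begin{aligned}
\mu(X)-\mu(d)&=\binom{N-1}{n}m^N+O(m^{N-1}),\\
p_g(X)-p_g(d)&=m^N\sum_{|k|=n}\prod_i\frac1{(k_i+1)!}+O(m^{N-1}).
\end{aligned}
$$
The quotient tends to $C_{n,r}$. This completes the proof of (0.1).

*Remark.* If $V$ has a singular locus of positive dimension, (0.3) cannot be applied on $\tilde X$ with $u$ an equation of $E$. If the tangent cone is not a complete intersection, $\tilde X$ need not be a local complete intersection. In these cases our argument gives only the inequality (0.3) on $X$ itself, with $X'$ a general hyperplane section. This falls short of the conjecture by the term $\mu(X')$.
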